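\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\qcr}{\mathrm{cr}}

\begin{document}

\title{Isothermic Lattices in Chain Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doliwa's generalized isothermic lattices are made of quadrilaterals inscribed in plane sections of a quadric. Burstall, Donaldson, Pedit and Pinkall built such lattices on the circles of self-dual symmetric $R$-spaces. We replace these curves by the solutions of an arbitrary system of third order ordinary differential equations, and we find all systems for which the lattices remain integrable. In dimension at least three, two adjacent inscribed quadrilaterals can be completed to an inscribed hexahedron if and only if the curves are locally the circles of a unital Jordan algebra. The algebra is unique and need not be semisimple. No cross-ratio, symmetry or algebraicity is assumed: the cross-ratio, the Darboux transformation and the Bianchi permutability principle all follow from the incidence condition. In dimension two we obtain the same classification when a cross-ratio is given. Finally, we single out the quadrics by means of Miquel's theorem.
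\end{abstract}
\maketitle

\section{Introduction}

\subsection{Isothermic surfaces and isothermic lattices}
The geometry of isothermic surfaces rests on two classical discoveries. Darboux found a transformation, depending on a parameter, which preserves this class of surfaces, and Bianchi proved that two such transformations permute. Corresponding points of the four surfaces in Bianchi's theorem lie on a circle and have constant cross-ratio. Bobenko and Pinkall \cite{BP} took circular quadrilaterals of prescribed cross-ratio as the cells of a discrete isothermic surface. The discrete Darboux transformation \cite{HHP} exists because such quadrilaterals can be assembled into hexahedra.

Doliwa \cite{Dol} replaced the M\"obius sphere by a quadric, circles by conics, and the complex cross-ratio by that of Steiner. His lattices satisfy two constraints, each integrable on its own. The vertices lie in the quadric \cite{q-red}, and the alternate vertices $x_0,x_{12},x_{13},x_{23}$ of each hexahedron are coplanar (the B-constraint \cite{BQL}). From these he derived the factorization of the cross-ratios, the Darboux transformation and the permutability principle. Parallel results for the sphere geometries are due to Bobenko and Suris \cite{BS-M}, who had also treated the cross-ratio equation in associative algebras \cite{BS-nc}.

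The widest geometric setting known to us is that of Burstall, Donaldson, Pedit and Pinkall \cite{BDPP}. In a self-dual symmetric $R$-space, that is, in the conformal completion of a semisimple Jordan algebra, three generic points lie on a unique circle. The circles carry a cross-ratio, and the resulting lattice equation is three dimensionally consistent.

\subsection{Chain geometries and the scope of the theory}
Each of these works starts from a given space and verifies integrability there. However, inscribed quadrilaterals and hexahedra make sense in any family of curves with one member through three points. Locally such a family is the general solution of a system of third order equations, and we call it a chain geometry. Chain geometries depend on arbitrary functions (see \cite{Med} for their invariants). We ask which of them admit isothermic lattices.

Theorem~\ref{th:main} gives the answer. Suppose that the dimension is at least three and that two adjacent inscribed quadrilaterals, close to a certain degenerate position, can be completed continuously to an inscribed hexahedron. Then in suitable coordinates the curves are the circles of a unital Jordan algebra. Conversely, every such algebra carries isothermic lattices together with their Darboux transformations and the permutability principle. Germs of integrable chain geometries thus correspond bijectively to isomorphism classes of unital Jordan algebras. The existence half extends \cite{Dol,BDPP} to algebras with a radical, by a standard method. The classification is the main result.

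Several earlier characterizations are related to ours. Van der Waerden and Smid \cite{WS} coordinatized the circle planes which satisfy Miquel's theorem. The synthetic chain spaces \cite{Herzer,BH} include examples built from Jordan systems, but there the curves through a point form a partial affine space by axiom. Bertram \cite{Ber} obtains Jordan structures from given affine charts whose dilations obey two identities. Liu \cite{Liu} characterizes the irreducible Hermitian symmetric spaces of tube type by $\CC^*$-actions attached to pairs of points. In the present paper the affine charts and the dilations have to be constructed from the hexahedra. The use of the Menelaus and Clifford configurations in integrable systems goes back to Konopelchenko and Schief \cite{KS}, and Doliwa and Kosiorek \cite{DK} placed it in chain geometries over division algebras.

\subsection{Plan of the paper}
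In Section~\ref{sec:chain} we introduce chain geometries and two classes of examples. Section~\ref{sec:jordan} treats isothermic lattices in a Jordan algebra and their Darboux transformation. In Section~\ref{sec:class} we state and prove the classification. Its basis is a tangency property of four points (the Thales lemma), obtained by collapsing two edges of a hexahedron. Section~\ref{sec:quadrics} explains the special position of quadrics. Two Appendices contain the facts on Jordan algebras which we use and some auxiliary calculations.

\section{Chain geometries and the circles of a Jordan algebra}\label{sec:chain}

Throughout, either $\KK=\RR$ and smooth means $C^\infty$, or $\KK=\CC$ and smooth means holomorphic. Algebras are finite dimensional over $\KK$. As in \cite{Dol},
\[
\qcr(a,b;c,d)=\frac{(c-a)(d-b)}{(c-b)(d-a)},\qquad\text{so that}\quad \qcr(\infty,0;1,d)=d .
\]

\subsection{Chain geometries}
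Let $n=m+1\geq2$. Consider a smooth system
\begin{equation}\label{eq:ode}
y'''=F(t,y,y',y''),\qquad (t,y)\in\KK\times\KK^m=\KK^n,
\end{equation}
near a point $z_0$ of a solution curve $C_0$. We choose coordinates with $z_0=0$ and $C_0=\{y=0\}$, and write $y(t;c)$ for the solution with $2$-jet $c$ at $t=0$. Every smooth family of graphs parametrized by their $2$-jets arises in this way. A \emph{Jacobi field} along a solution is a derivative $Y(t)$ of $y(t;c)$ with respect to $c$. We write $t_a$ for the first coordinate of a point $a$, and $Y(a)$ for $Y(t_a)$.

\begin{Lem}[The three point lemma]\label{lem:three}
There are an interval or disc $I\ni0$ and a ball $\cB\ni0$ such that the graphs of $y(\cdot\,;c)$ over $I$, with $c\in\cB$, have the following properties.
\begin{enumerate}
\item[(a)] Two different graphs have at most two common points, counted with multiplicity.
\item[(b)] The triples of points which lie on a graph form an open set, and the graph depends smoothly on the triple. This remains true when points merge, if the triple is described by divided differences.
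\item[(c)] A Jacobi field can be prescribed, arbitrarily and uniquely, at three points counted with multiplicity.
\end{enumerate}
\end{Lem}
\begin{proof}
The divided differences $y[t_0]$, $y[t_0,t_1]$, $y[t_0,t_1,t_2]$ are smooth in $(t_0,t_1,t_2,c)$. For $t_i=0$ they equal $y(0)$, $y'(0)$, $y''(0)/2$. Together with the $t_i$ they are therefore coordinates on a small set $I^3\times\cB$, which gives all three statements.
\end{proof}

\begin{Def}
These graphs are called \emph{chains}, and they form a \emph{chain geometry} of dimension $n$. The chain through $a,b,c$ is denoted by $C(a,b,c)$. Four distinct points are \emph{admissible} if any three of them lie on a chain but all four do not. A \emph{cross-ratio} on the chains is given by injective immersions of the chains into $\PP^1$, defined up to M\"obius maps and depending smoothly on the chain.
\end{Def}

Replacing $(I,\cB)$ by a smaller pair is called \emph{shrinking}. The \emph{germ} at $(C_0,z_0)$ has a property if some pair $(I,\cB)$ has it. Two germs are \emph{equivalent} if a local diffeomorphism carries one to the other.

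For a vector $v=(v^t,v^y)$ at a point of a chain we write $[v]=v^y-y'v^t$ for its class normal to the chain. If a varying chain passes through a point moving with velocity $v$, then its Jacobi field takes the value $[v]$ there.

Given a cross-ratio and distinct points $p,q,z$ of a chain, choose a projective coordinate $s$ on the chain with $s(p)=\infty$. The vector
\begin{equation}\label{eq:E}
E_{pq}(z)=\big(s(z)-s(q)\big)\,\partial_s
\end{equation}
at $z$ does not depend on this choice and is smooth in $p,q,z$. Moreover $E_{qp}=-E_{pq}$.

\subsection{Plane sections of a hypersurface}\label{sec:hyp}
Let $\Sigma\subset\PP^{n+1}$ be a hypersurface whose second fundamental form at $z_0$ is not zero. In suitable affine coordinates it is a graph $z=f(t,y)$ with $f(0)=0$ and $f_{tt}(0)\ne0$. The planes near $y=0$ cut it in the curves $y=c_0+c_1t+c_2f(t,y)$. The $2$-jets of $1$, $t$ and $f(t,0)$ are independent, so these curves form a chain geometry. When $\Sigma$ is a quadric this is the setting of \cite{Dol}.

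\subsection{The circles of a Jordan algebra}\label{sec:circles}
Let $J$ be a Jordan algebra with unit $e$ and quadratic representation $P$ (see Appendix~\ref{app:J}). Two points are \emph{distant} if their difference is invertible. Put $\iota_p(x)=(x-p)^{-1}$. For pairwise distant $p,q,x$, Hua's identity \eqref{eq:hua} gives
\begin{equation}\label{eq:change}
\iota_q(x)=-\eta_q-P(\eta_q)(\eta-\eta_q)^{-1},\qquad \eta=\iota_p(x),\quad \eta_q=\iota_p(q).
\end{equation}

\begin{Def}
A \emph{circle} through $p$ consists of $p$ and the points $x$ such that $\iota_p(x)$ lies on a given line $a+sb$, $s\in\KK$, with $b$ invertible. We take $s$ as a projective coordinate on the circle, with $s(p)=\infty$.
\end{Def}

If $q$ is another point of the circle, then by \eqref{eq:change} the point $\iota_q(x)$ runs along a line with invertible direction and affine parameter $1/(s-s(q))$. Hence the circle and its cross-ratio do not depend on the base point, and three pairwise distant points lie on exactly one circle. Formula \eqref{eq:change} also shows that $\iota_p$ maps circles to circles. Pairwise distant points $a,b,c,d$ lie on a circle with $\qcr(a,b;c,d)=\alpha/\beta$ if and only if
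\begin{equation}\label{eq:legs}
(\alpha-\beta)\,\iota_c(d)=\alpha\,\iota_c(a)-\beta\,\iota_c(b).
\end{equation}

After replacing $s$ by $1/s$, a circle through $p$ takes the form
\[
x(s)=p+s(u^{-1}-sw)^{-1}=p+su+s^2P(u)w+O(s^3),\qquad u=b^{-1},\quad w=-a .
\]
In particular its tangent at $p$ is spanned by $b^{-1}$. M\"obius maps realize all $2$-jets of reparametrizations, so each $2$-jet of a curve with invertible tangent belongs to exactly one circle. The circles near the line $\KK e$ therefore define a germ of chain geometry at $0$, which we denote by $\Gamma(J)$.

These circles have no second branch near $0$. Indeed, $d=x(s)-p$ satisfies $d+P(d)w=s^{-1}P(d)u^{-1}$, and hence $s=O(|d|)$.

\section{Isothermic lattices in a Jordan algebra}\label{sec:jordan}

In this Section an equation for a cross-ratio includes the statement that the four points lie on a circle. For quadrics the results are those of \cite{Dol}, and for semisimple algebras those of \cite{BDPP}. The proof is the three-leg argument of Adler, Bobenko and Suris \cite{ABS}.

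\subsection{The hexahedron lemma}

\begin{Lem}[The hexahedron lemma]\label{lem:hex}
Let $\alpha_1,\alpha_2,\alpha_3$ be distinct and non-zero. Let $x_0$, $x_i$, $x_{ij}$, $x_{123}$ be eight pairwise distant points of $J$ with $\qcr(x_i,x_j;x_0,x_{ij})=\alpha_i/\alpha_j$. Then $x_0,x_{12},x_{13},x_{23}$ lie on a circle. Moreover, each of the three conditions
\begin{equation}\label{eq:top}
\qcr(x_{ik},x_{jk};x_k,x_{123})=\alpha_i/\alpha_j,\qquad\{i,j,k\}=\{1,2,3\},
\end{equation}
is equivalent to $\qcr(x_1,x_2;x_3,x_{123})=\qcr(\alpha_1,\alpha_2;\alpha_3,\infty)$.
\end{Lem}
\begin{proof}
Adding three equations \eqref{eq:legs} centred at $x_0$ gives
\[
(\alpha_1-\alpha_2)\iota_{x_0}(x_{12})+(\alpha_2-\alpha_3)\iota_{x_0}(x_{23})+(\alpha_3-\alpha_1)\iota_{x_0}(x_{13})=0 .
\]
The coefficients sum to zero, so the three inverted points are collinear.

Now write $\iota=\iota_{x_k}$. From $\qcr(x_0,x_{ik};x_k,x_i)=\alpha_k/\alpha_i$ we get $(\alpha_k-\alpha_i)\iota(x_i)=\alpha_k\iota(x_0)-\alpha_i\iota(x_{ik})$. Subtracting the same equation for $j$,
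\[
\alpha_i\iota(x_{ik})-\alpha_j\iota(x_{jk})=(\alpha_i-\alpha_k)\iota(x_i)-(\alpha_j-\alpha_k)\iota(x_j).
\]
Condition \eqref{eq:top} says that the left side is $(\alpha_i-\alpha_j)\iota(x_{123})$. For the right side this means $\qcr(x_i,x_j;x_k,x_{123})=\qcr(\alpha_i,\alpha_j;\alpha_k,\infty)$, a condition invariant under permutations of the indices.
\end{proof}

\begin{Def}
A map $x:\ZZ^N\to J$ is an \emph{isothermic lattice} if there are non-zero functions $\alpha_i(n_i)$ such that
\begin{equation}\label{eq:lattice}
\qcr(x_{(i)},x_{(j)};x,x_{(ij)})=\alpha_i/\alpha_j,\qquad i\ne j .
\end{equation}
Subscripts in brackets denote shifts.
\end{Def}

\subsection{The Darboux transformation and the permutability principle}

\begin{Prop}\label{prop:darboux}
Let $x$ be an isothermic lattice in $J$. The following statements hold as long as the points constructed exist and the vertices of each elementary hexahedron are pairwise distant.
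\begin{enumerate}
\item[(a)] For $\zeta\ne0$ different from the values of the $\alpha_i$, the system
\[
(\zeta-\alpha_i)(\hat x_{(i)}-x)^{-1}=\zeta(\hat x-x)^{-1}-\alpha_i(x_{(i)}-x)^{-1}
\]
is compatible. Its solutions, the Darboux transforms of $x$ with parameter $\zeta$, are isothermic with the same $\alpha_i$.
\item[(b)] If $\hat x^1,\hat x^2$ are Darboux transforms with parameters $\zeta_1\neq\zeta_2$, then the equation $\qcr(\hat x^1,\hat x^2;x,\hat x^{12})=\zeta_1/\zeta_2$ defines a Darboux transform of $\hat x^1$ with parameter $\zeta_2$ and of $\hat x^2$ with parameter $\zeta_1$.
\end{enumerate}
\end{Prop}
\begin{proof}
Apply Lemma~\ref{lem:hex} with the parameters $(\alpha_i,\alpha_j,\zeta)$ and $(\zeta_1,\zeta_2,\alpha_i)$, respectively.
\end{proof}

\section{Classification of integrable chain geometries}\label{sec:class}

\subsection{Closing rules and the Thales lemma}
In a quadric a hexahedron of an isothermic lattice is determined by two adjacent faces, which can be chosen freely \cite{Dol}. We keep only the existence part of this fact. Since our geometry is local, we ask for it only near the position in which the eight vertices coincide in pairs.

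\begin{Def}\label{def:rule}
A \emph{closing rule} at an admissible quadruple $x_0,x_1,x_2,x_3$ is a continuous map $(x_{12},x_{23})\mapsto(x_{13},x_{123})$, defined for $x_{12}\in C(x_0,x_1,x_2)$ near $x_0$ and $x_{23}\in C(x_0,x_2,x_3)$ near $x_2$, such that:
\begin{enumerate}
\item[(a)] $x_{13}\in C(x_0,x_1,x_3)$, with $x_{13}=x_1$ exactly when $x_{23}=x_2$, and $x_{123}=x_3$ when $(x_{12},x_{23})=(x_0,x_2)$;
\item[(b)] for $x_{12}\neq x_0$ and $x_{23}\ne x_2$ each of the faces $(x_k,x_{ik},x_{jk},x_{123})$ lies on a chain.
\end{enumerate}
It is a \emph{B-rule} if in (b) the quadruples $(x_0,x_{12},x_{13},x_{23})$ and $(x_1,x_2,x_3,x_{123})$ also lie on chains, so that the points form a Clifford configuration.
\end{Def}

If the chains carry a cross-ratio, then the system \eqref{eq:lattice} prescribes $x_{13}$ and $x_{123}$ by
\begin{equation}\label{eq:rule}
\qcr(x_3,x_1;x_0,x_{13})=\frac{\qcr(x_3,x_2;x_0,x_{23})}{\lambda},\qquad
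\qcr(x_{13},x_{23};x_3,x_{123})=\lambda,
\end{equation}
where $\lambda=\qcr(x_1,x_2;x_0,x_{12})$. This map is continuous and satisfies (a). Three dimensional consistency of \eqref{eq:lattice} requires at least that it satisfy (b).

We now describe what remains of a hexahedron when two of its edges collapse. For admissible $p,q,a,b$ put $A=C(p,q,a)$, $B=C(p,q,b)$ and $D=C(p,a,b)$. For $(a',b')\in A\times B$ near $(a,b)$, let $\gamma_p(a',b')$ be the slope of $C(p,a',b')$ at $p$, and let $\gamma_q(a',b')$ be the slope of $C(q,a',b')$ at $q$.

The Jacobi fields $Y$ along $D$ with a double zero at $p$ define a linear isomorphism $\tau_{ab}:Y(a)\mapsto Y(b)$, which does not depend on $q$. By Lemma~\ref{lem:three}(c), for $v\in T_aA$ and $w\in T_bB$,
\begin{equation}\label{eq:ker}
d\gamma_p(v,w)=0\quad\Longleftrightarrow\quad \tau_{ab}[v]=[w],
\end{equation}
with the classes taken normal to $D$. By Lemma~\ref{lem:three}(a) neither $A$ nor $B$ touches $D$. So $\ker d\gamma_p$ is either zero or the graph of an isomorphism $T_aA\to T_bB$.

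\begin{Lem}[The Thales lemma]\label{lem:thales}
If closing rules exist at all admissible quadruples, then
\begin{equation}\tag{T}\label{T}
\ker d\gamma_p=\ker d\gamma_q\neq0\quad\text{for all admissible } p,q,a,b .
\end{equation}
If they are given by \eqref{eq:rule}, then moreover
\begin{equation}\tag{T$^*$}\label{Ts}
\tau_{ab}[E_{pq}(a)]=[E_{pq}(b)]\quad\text{for all admissible } p,q,a,b .
\end{equation}
\end{Lem}
\begin{proof}
Take $(x_0,x_1,x_2,x_3)=(a,p,q,b)$, fix $x_{12}=a'\ne a$, and let $x_{23}\to q$. Then $x_{13}\to p$, and the chain of the face $(x_3,x_{13},x_{23},x_{123})$ tends to $B$. Hence $x_{123}$ tends to a point $b'\in B$.

The chains $C(p,a',x_{123})$ and $C(p,a,b)$ share the two merging points $p$ and $x_{13}$, so in the limit $\gamma_p(a',b')=\gamma_p(a,b)$. In the same way the points $q$ and $x_{23}$ give $\gamma_q(a',b')=\gamma_q(a,b)$. As $a'\to a$ we have $b'\to b$, and any limiting direction of the secants from $(a,b)$ to $(a',b')$ lies in both kernels. This proves \eqref{T}.

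For the rule \eqref{eq:rule} we have $\qcr(p,q;a,a')=\qcr(p,q;b,b')=\lambda$. The velocity of $(a',b')$ at $\lambda=1$ is $(E_{pq}(a),E_{pq}(b))$, and \eqref{eq:ker} gives \eqref{Ts}.
\end{proof}

\begin{Rem}
In the M\"obius sphere send $p$ to infinity. Then $A$ and $B$ are lines through $q$, and $\gamma_p$ is constant on a family of parallel transversals. Condition \eqref{Ts} becomes the intercept theorem of Thales.
\end{Rem}

\begin{Th}\label{th:main}
For a germ of chain geometry of dimension $n\geq3$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] Every admissible quadruple has a closing rule.
\item[(ii)] Every admissible quadruple has a B-rule.
\item[(iii)] The Thales condition \eqref{T} holds.
\item[(iv)] The chains carry a cross-ratio for which \eqref{eq:rule} is a closing rule at every admissible quadruple.
\item[(v)] The germ is equivalent to $\Gamma(J)$ for a unital Jordan algebra $J$.
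\end{enumerate}
For $n=2$ conditions {\rm(iv)} and {\rm(v)} are equivalent. For all $n\ge 2$ the cross-ratio in {\rm(iv)} is unique, and $J$ is unique up to isomorphism.
\end{Th}

We need four more lemmas before the proof. Note that \eqref{T} and \eqref{Ts} survive shrinking.

\subsection{Straightening the chains through a point}
Fix a point $p$ of a chain. Each chain through $p$ lifts to the curve $t\mapsto(t,y[t_p,t])$, which we call a \emph{path}. The paths fill an open set $W_p\subset\KK^n$, the \emph{residue} at $p$. Its points with $t\ne t_p$ correspond to points of the geometry, and those with $t=t_p$ to tangent directions at $p$. By Lemma~\ref{lem:three} two paths have at most one common point, and they are not tangent there.

The residue is \emph{flat} if some local diffeomorphism $\Phi_p:W_p\to\KK^n$ maps each path into a straight line. The next lemma is a form of the classical principle that a geometry of paths with enough planes is projectively flat (see \cite[Section~9]{GGNSZ} for a recent version). We prove it by projecting from two points.

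\begin{Lem}\label{lem:flat}
If $n\geq3$ and \eqref{T} holds, then after shrinking all residues are flat.
\end{Lem}
\begin{proof}
Take $I'$ relatively compact in $I$. Over two different points of $I\setminus\overline{I'}$ choose a point $o$ on $C_0$ and a point $o'$ off $C_0$ but close to it. By compactness and Lemma~\ref{lem:three}(b), a small ball $\cB'$ has the following property. For any points $x,x'$, possibly merged, of a chain of $(I',\cB')$, the chains $C(x,x',o)$, $C(x,x',o')$, $C(x,o,o')$ exist in $(I,\cB)$, and the first of them misses $o'$.

Let $W_p$ be a residue of $(I',\cB')$ and put $L=C(p,o,o')$. For $x\in W_p$ let $\sigma(x)\in\KK^m$ be the slope of $C(p,x,o)$ at $o$ minus the slope of $L$ there. Define $\sigma'(x)$ in the same way at $o'$. Both are non-zero. By Lemma~\ref{lem:three}(c), $\sigma$ and $\sigma'$ are submersions, with kernels tangent to the lifts of $C(p,x,o)$ and $C(p,x,o')$. These two kernels are different.

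Condition \eqref{T} for $(p,x,o,o')$, together with \eqref{eq:ker}, gives
\[
\tau_{oo'}^{-1}\sigma'(x)=\sigma(x)/k(x)
\]
for a smooth non-zero scalar function $k$. For $t_x=t_p$ this follows by continuity. Put $\Phi_p=(\sigma,k)$. This map determines both $\sigma$ and $\sigma'$, so it is a local diffeomorphism.

Let $\ell$ be a path on which $\sigma$ takes two non-proportional values. Its chain contains neither $o$ nor $o'$. Fix a point $x_1\ne p$ of this chain, and apply \eqref{T} to $(p,x,o,x_1)$ for other points $x$ of it. By \eqref{eq:ker} the vector $\sigma(x)-\sigma(x_1)$ is a multiple of $\tau_{ox_1}^{-1}[w]$, where $w$ is tangent to $\ell$ at $x_1$. Hence $\sigma(\ell)$ lies in an affine line $\Lambda$, and $0\notin\Lambda$. For the same reason $\sigma'(\ell)$ lies in an affine line, and therefore so does $(\sigma/k)(\ell)$.

Thus $\Phi_p(\ell)$ lies both in the plane $\Lambda\times\KK$ and in a plane through the origin. The planes differ, so $\Phi_p(\ell)$ is straight. Since $\sigma$ is a submersion and $m\geq2$, such paths are dense. By continuity all paths have straight images.
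\end{proof}

\subsection{Recovering the cross-ratio}
Steiner's theorem says that a conic receives the same projective structure from the pencils at all of its points. The Thales condition forces the same property on chains.

\begin{Lem}[The Steiner lemma]\label{lem:steiner}
Let $n\geq2$. Suppose that \eqref{T} holds and that all residues are flat. Then the projective structure which $\Phi_p$ induces on a chain does not depend on the point $p$ of the chain. This defines a cross-ratio, and it satisfies \eqref{Ts}.
\end{Lem}
\begin{proof}
Let $p,q$ be distinct points of a chain $A$, and let $\theta$ be an affine coordinate on the straight line containing $\Phi_p(A)$. Normal variations of a straight line are affine in $\theta$. Hence the Jacobi fields along $A$ which vanish at $p$ have the form
\begin{equation}\label{eq:jacobi}
(t-t_p)M(t)\big(v+\theta(t)w\big),\qquad v,w\in\KK^m,
\end{equation}
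with $M(t)$ invertible. All $v,w$ occur, by dimension. No non-zero Jacobi field has three zeros, so $\theta$ is injective.

Let $\xi$ be a M\"obius function of $\theta$ with pole at $p$ and zero at $q$. Define $\tilde\xi$ from $\Phi_q$ in the same way, with pole at $q$ and zero at $p$. Let $Y\ne0$ be a Jacobi field vanishing at $p$ and $q$. By \eqref{eq:jacobi}, both $Y/\xi$ and $Y/\tilde\xi$ are Jacobi fields.

Take chains $B_\varepsilon$ through $p$ and $q$ with $B_0=A$ and with Jacobi field $Y$. Let $a\in A$ and $b\in B_\varepsilon$ have first coordinates $t_a\ne t_b$, different from $t_p$ and $t_q$. At $\varepsilon=0$ the Jacobi field of the family $C(p,a,b)$ vanishes at $p$ and $a$ and equals $Y$ at $b$. It is therefore
\[
\frac{1-\xi(a)/\xi}{1-\xi(a)/\xi(b)}\,Y .
\]
Together with the same formula for $q$ this gives
\begin{equation}\label{eq:limit}
\frac{\partial(\gamma_p,\gamma_q)}{\partial\varepsilon}\Big|_{\varepsilon=0}
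=\left(\frac{Y'(p)}{1-\xi(a)/\xi(b)},\ \frac{Y'(q)}{1-\tilde\xi(a)/\tilde\xi(b)}\right),
\end{equation}
where $Y'(p)$ and $Y'(q)$ are non-zero.

As a function of $(t_a,t_b)$, the pair $(\gamma_p,\gamma_q)$ is constant for $\varepsilon=0$. By \eqref{T} it has rank one for small $\varepsilon\neq0$. Hence \eqref{eq:limit} has rank at most one, that is,
\[
\omega(a)\tilde\omega(b)=\tilde\omega(a)\omega(b),\qquad \omega=\xi'/\xi,\quad \tilde\omega=\tilde\xi'/\tilde\xi .
\]
So $\tilde\omega/\omega$ is constant, and its limit at $q$ is $-1$. The product $\xi\tilde\xi$, which is smooth on $I$, is then constant. This proves the first statement. The structure depends smoothly on the chain, because $\qcr(p,q;b,\cdot)$ is the ratio of $Y$ to the Jacobi field which has a double zero at $p$ and equals $Y$ at $b$.

Now let $p,q,a,b$ be admissible. By \eqref{T}, the integral curve of the common kernel through $(a,b)$ is the graph of a local diffeomorphism $\mu:A\to B$, and $\gamma_p,\gamma_q$ are constant on it. In $W_p$ all the paths joining $a'$ to $\mu(a')$ pass through the single point $(t_p,\gamma_p)$. Its image lies on the straight line of $D$ and differs from $\Phi_p(a)$ and $\Phi_p(b)$. So it lies on the straight line of neither $A$ nor $B$.

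Thus $\mu$ is the restriction of a perspectivity between these two lines. In particular it extends to a projective map which sends $q$ to $q$. By the same argument in $W_q$, this projective map sends $p$ to $p$. Hence $d\mu(E_{pq}(a))=E_{pq}(b)$, which is \eqref{Ts}.
\end{proof}

\subsection{Stereographic charts}

\begin{Lem}\label{lem:chart}
Let $n\geq2$ and let a cross-ratio satisfy \eqref{Ts}. After shrinking, each point $p$ has a local diffeomorphism $\varphi_p$ into $\KK^n$, defined at all other points of the chains through $p$ and smooth in $p$, with the following property. On each chain through $p$ the map $\varphi_p$ is an affine function of a projective coordinate $s$ with $s(p)=\infty$.
\end{Lem}
\begin{proof}
Choose $o\in C_0$ and shrink as in the proof of Lemma~\ref{lem:flat}. Put
\[
\varphi_p(x)=E_{px}(o)\in T_o\KK^n=\KK^n .
\]
On a chain through $p$ and $o$ this is $(s(o)-s)\partial_s|_o$, a non-constant affine function. If $d\varphi_p(v)=0$, then the tangent of $C(p,x,o)$ at $o$ is stationary. By Lemma~\ref{lem:three}(c), $v$ is tangent to that chain, and so $v=0$. Thus $\varphi_p$ is a local diffeomorphism.

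Let $x(s)$ parametrize a chain through $p$ which misses $o$, and write $\varphi(s)=\varphi_p(x(s))$ and $x_1=x(s_1)$. Condition \eqref{Ts} for $(p,x(s),o,x_1)$ reads
\[
[\varphi(s)]=(s_1-s)\,\tau_{ox_1}^{-1}[\partial_s].
\]
The class on the left is taken modulo the tangent of $C(p,o,x_1)$ at $o$, which is spanned by $\varphi(s_1)$. Hence
\[
\varphi(s)\wedge\varphi(s_1)=(s-s_1)\beta(s_1)
\]
for a non-zero bivector $\beta(s_1)$. Exchanging $s$ and $s_1$ shows that $\beta$ is constant. For $s_1\ne s_2$ the vector
\[
(s_1-s_2)\varphi(s)-(s-s_2)\varphi(s_1)+(s-s_1)\varphi(s_2)
\]
then has zero exterior product with both $\varphi(s_1)$ and $\varphi(s_2)$. These are independent, so the vector vanishes and $\varphi$ is affine.
\end{proof}

\subsection{The Jordan algebra}
We keep the hypotheses of Lemma~\ref{lem:chart}. Choose distinct points $p_0,q_0,r_0$ of $C_0\setminus\{z_0\}$, and let $p,q,r$ range over small neighbourhoods of them. Vector fields are considered on a small connected neighbourhood $Z$ of $z_0$, on which $\varphi_p,\varphi_q,\varphi_r$ are charts. The bracket is $[X,X']=dX'(X)-dX(X')$.

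Let $\ft_p$ be the $n$-dimensional commutative Lie algebra of fields which are constant in the chart $\varphi_p$. In this chart $E_{pq}=\varphi_p-\varphi_p(q)$, by \eqref{eq:E}. Therefore
\begin{equation}\label{eq:bracket}
[E_{pq},E_{pr}]=E_{pq}-E_{pr}\in\ft_p,
\end{equation}
and the same holds after any permutation of $p,q,r$. These relations lead to a short graded Lie algebra of the kind attached to Jordan algebras by Tits \cite{Tits} and Koecher \cite{Koe}. We carry out the needed steps directly.

\begin{Lem}\label{lem:quad}
In the chart $x=\varphi_p-\varphi_p(q)$ every field of $\ft_q$ is a homogeneous quadratic polynomial. Moreover $[\ft_q,[\ft_q,\ft_p]]\subset\ft_q$. The same holds for any two of the points $p,q,r$.
\end{Lem}
\begin{proof}
Put $h=E_{pq}$, which is the Euler field $x$, and
\[
\br=E_{pq}-E_{pr}\in\ft_p,\qquad f_r=E_{qp}-E_{qr}\in\ft_q .
\]
Here $\br$ is the constant vector $x(r)$. Both $r\mapsto\br$ and $r\mapsto f_r$ are local diffeomorphisms. Since $-h$ is the Euler field of the chart $\varphi_q-\varphi_q(p)$, we have $[h,f]=f$ for $f\in\ft_q$. Also $[\br,h]=\br$. Substituting $E_{rp}=\br-h$ and $E_{rq}=f_r+h$ into $[E_{rp},E_{rq}]=E_{rp}-E_{rq}$, we obtain $[\br,f_r]=-2h$, that is,
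\begin{equation}\label{eq:sl2}
(df_r)_x(\br)=-2x .
\end{equation}

For $f\in\ft_q$ let $T_f$ be its third derivative at a fixed point of $Z$. By \eqref{eq:sl2}, $T_{f_r}(\br,\cdot,\cdot)=0$ for all $r$. Differentiate this identity with respect to $r$, denoting the derivative by a dot, and then put $\br$ in the second argument:
\[
T_{f_r}(\dot\br,\br,\cdot)+T_{\dot f_r}(\br,\br,\cdot)=0 .
\]
The first term vanishes, and $\dot f_r$ is an arbitrary element of $\ft_q$. So $T_f(\br,\br,\cdot)=0$ for all $f\in\ft_q$ and an open set of vectors $\br$. Hence $T_f=0$ and $f$ is a polynomial. The relation $[h,f]=f$ makes it homogeneous of degree two.

By symmetry the fields of $\ft_p$ are quadratic in the chart $\varphi_q$. Two brackets with constant fields of that chart make them constant, which is the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Condition {\rm(v)} implies {\rm(ii)} and {\rm(iv)}.} Use the rule \eqref{eq:rule} in $\Gamma(J)$. For $x_{12}\ne x_0$ and $x_{23}\neq x_2$ the eight points are pairwise distant. Indeed, each of the four close pairs consists of distinct points of a circle, and every other pair is near a pair taken from $x_0,\dots,x_3$. By Lemma~\ref{lem:hex} all quadruples in Definition~\ref{def:rule} lie on circles. Each of them contains a triple near three of the points $x_0,\dots,x_3$, so it lies on a chain by Lemma~\ref{lem:three}(b) and the end of Section~\ref{sec:circles}.

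\emph{Each of {\rm(i)--(iv)} implies \eqref{Ts}.} Clearly (ii) implies (i), and (i) implies (iii) by Lemma~\ref{lem:thales}. For $n\ge3$, Lemmas~\ref{lem:flat} and \ref{lem:steiner} turn (iii) into a cross-ratio satisfying \eqref{Ts}. For all $n\geq2$, (iv) gives \eqref{Ts} by Lemma~\ref{lem:thales}.

\emph{Condition \eqref{Ts} implies {\rm(v)}.} Fix $p=p_0$ and $q=q_0$, and use the chart $x$ of Lemma~\ref{lem:quad}. Define a commutative product on $\KK^n$ by
\[
x^2=-f_{r_0}(x).
\]
By \eqref{eq:sl2} the vector $e=x(r_0)$ is its unit. The field $S=x^2$ lies in $\ft_q$. By Lemma~\ref{lem:quad} so does $[S,[S,w]]$ for every constant $w$, and this field equals $2P(x)w$ by Lemma~\ref{lem:id}. Since $\ft_q$ is commutative, Lemma~\ref{lem:id} shows that the product defines a Jordan algebra $J$. Since $P(e)w=w$, a count of dimensions gives $\ft_q=\{P(x)w: w\in J\}$.

Write $f_r=-P(x)w$. Then \eqref{eq:sl2} becomes the polynomial identity $P(x,\br)w=2x$. Putting $x=\br$, which is near $e$, we find $w=\br^{-1}$. Hence $\ft_r$ contains the field
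\[
g=E_{rp}-E_{rq}=\br-2x+P(x)\br^{-1}=P(x-\br)\br^{-1}.
\]
This is the square of $x-\br$ in the isotope of $J$ by $\br^{-1}$. Lemma~\ref{lem:id}, applied to the isotope, gives $[g,[g,w]]=2P(x-\br)P(\br^{-1})w$. By Lemma~\ref{lem:quad} these fields belong to $\ft_r$, and so
\[
\ft_r=\{P(x-\br)w: w\in J\}.
\]

The chain $C_0$ passes through $q$ and $r_0$, so its image lies in $\KK e$. On a small $Z$ the element $x-\br$ is thus near a non-zero multiple of $e$, and the chart $\iota_{\br}$ is defined. Its differential is $-P(x-\br)^{-1}$, so its constant fields are exactly those of $\ft_r$. Therefore $\varphi_r$ and $\iota_{\br}$ differ on $Z$ by an affine map.

By Lemma~\ref{lem:chart}, $\iota_{\br}$ maps each chain through $r$ into a straight line. For chains near $C_0$ the direction of this line is near $\KK e$ and so is invertible. Every chain near $C_0$ passes through some $r$, and hence it coincides near $z_0$ with a circle of $J$. Both families are parametrized by their $2$-jets. So $x-x(z_0)$ is an equivalence with $\Gamma(J)$.

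\emph{Uniqueness.} Let a cross-ratio satisfy \eqref{Ts}, and let $p,a,b,c$ be distinct points of a chain. By Lemma~\ref{lem:chart} the Jacobi fields vanishing at $p$ are affine in $s$ in the chart $\varphi_p$. So $\qcr(a,b;c,\cdot)$ is the ratio of two Jacobi fields which vanish at $p,b$ and at $p,a$ respectively and have the same non-zero value at $c$. The cross-ratio is thus determined by the chains.

Consequently the fields $E$, the space $\ft_p$ spanned by the fields $\br$, and the product $uv=-\frac12[u,[v,f_{r_0}]]$ on it depend only on the geometry and on $p_0,q_0,r_0$. In $\Gamma(J)$ these three points lie in $\KK e$. We may take $x=\iota_p-\iota_p(q)$, and then $x(r_0)=\kappa e$ with $\kappa\ne0$. By \eqref{eq:change}, $\ft_q=\{P(x)w\}$, so \eqref{eq:sl2} gives $f_{r_0}=-x^2/\kappa$. The construction therefore returns an algebra isomorphic to $J$.
\end{proof}

\begin{Rem}
In a B-rule, $x_{13}$ is the second common point of two different chains through $x_0$, and $x_{123}$ is the second common point of two different chains through $x_3$. A B-rule is therefore unique and coincides with \eqref{eq:rule}. As in \cite{Dol}, the factorization of the cross-ratios is a consequence of the Clifford configuration.
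\end{Rem}

\begin{Cor}
Over $\CC$ there are exactly six inequivalent germs of dimension three which satisfy the conditions of Theorem~\ref{th:main}.
\end{Cor}
\begin{proof}
If $e,x,x^2$ are independent for some $x$, then $J$ is the quotient of $\CC[x]$ by a cubic. The multiplicities of its roots give three algebras. Otherwise Lemma~\ref{lem:rank} applies, and $J$ is determined by the restriction of $N$ to the plane $\ker T$, which has rank $0$, $1$ or $2$.
\end{proof}

Only two of these six algebras are semisimple. The algebra $\CC[x]/(x^3)$, for example, corresponds neither to a quadric nor to a symmetric $R$-space.

\section{The position of quadrics}\label{sec:quadrics}

In \cite{Dol} isothermic lattices are a reduction of a three dimensional system, in which all three faces at $x_0$ are free. For circles this freedom is Miquel's theorem. We show that it exists only in quadrics.

\begin{Def}
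A chain geometry has the \emph{Miquel property} if the following holds at every admissible quadruple. There is a point $x_{123}$ which depends continuously on the three points $x_{ij}\in C(x_0,x_i,x_j)$, for $(x_{12},x_{13},x_{23})$ near $(x_0,x_1,x_2)$, and equals $x_3$ at that triple. Whenever $x_{12}\neq x_0$, $x_{13}\ne x_1$ and $x_{23}\ne x_2$, all faces of the hexahedron lie on chains.
\end{Def}

For plane sections of a hypersurface, the planes $\langle x_k,x_{ik},x_{jk}\rangle$ extend continuously to merged points if chords are replaced by tangents. At $(x_0,x_1,x_2)$ they become the three faces of the tetrahedron $x_0x_1x_2x_3$ through $x_3$. Their common point $x_{123}$ is thus always continuous, with central value $x_3$. The only question is whether it lies on the hypersurface.

\begin{Th}
A germ of dimension $n\geq3$ has the Miquel property if and only if it is equivalent to a germ of plane sections of a quadric, possibly singular.
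\end{Th}
\begin{proof}
A quadric through seven vertices of a generic hexahedron with planar faces contains the eighth \cite{q-red,Dol}. By continuity, quadrics have the Miquel property.

Conversely, the choice $t_{x_{13}}-t_{x_1}=t_{x_{23}}-t_{x_2}$ turns the Miquel property into a closing rule. So the germ is some $\Gamma(J)$. Fix $x_{12}\ne x_0$ and $x_{23}\neq x_2$, let $x_{13}\to x_1$, and let $x_*$ be the limit of $x_{123}$. Then $x_*\in C(x_1,x_3,x_{23})$. As in Lemma~\ref{lem:thales}, the circle $C(x_1,x_{12},x_*)$ touches $C(x_1,x_0,x_3)$ at $x_1$.

Apply $\iota_{x_1}$, and denote the images by $\eta$ with the same subscripts. The points $\eta_0,\eta_2,\eta_3$ span an affine plane $\Pi$. The point $\eta_{12}\neq\eta_0$ is on the line $\eta_0\eta_2$, and the line $\eta_{12}\eta_*$ is parallel to $\eta_0\eta_3$. Hence $\eta_*\in\Pi\setminus\{\eta_3\}$. Since $\eta_{23}$ is on the line $\eta_3\eta_*$, it lies in $\Pi$ too.

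So the circle through $\eta_0,\eta_2,\eta_3$ lies in $\Pi$ near $\eta_2$. With $a=\eta_2-\eta_0$ and $b=\eta_3-\eta_0$ this circle is $\eta_0+(a^{-1}+s(b^{-1}-a^{-1}))^{-1}$, and its tangent at $s=0$ is $a-P(a)b^{-1}$. Therefore
\[
a\wedge b\wedge P(a)b^{-1}=0
\]
on an open set of pairs $(a,b)$, and hence identically. For $b=e$ we get $a\wedge e\wedge a^2=0$, and Lemma~\ref{lem:rank} gives $x^{-1}=\bar x/N(x)$.

Identify $J$ with the quadric $z=N(x)$. Up to a projective map, the projection from its point $p$ sends $x$ to $(x-p)/N(x-p)=\overline{\iota_p(x)}$. Hence the circles through $p$ are the plane sections through $p$.
\end{proof}

If the quadrilaterals are required to be planar, then B-hexahedra alone already force a quadric, also in dimension two.

\begin{Prop}
Let $\Sigma\subset\PP^{n+1}$, $n\geq2$, and $z_0$ be as in Section~\ref{sec:hyp}. Consider the hexahedra near $z_0$ which span a three dimensional space, have planar faces, and have $x_0,x_{12},x_{13},x_{23}$ coplanar. Suppose that $x_{123}\in\Sigma$ whenever the other seven vertices are distinct points of $\Sigma$. Then near $z_0$ the hypersurface is contained in a quadric.
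\end{Prop}
\begin{proof}
The projection from $p\in\Sigma$ is
\[
\Phi_p(t,u)=\Big(u,\ \frac{f(t,y_p+(t-t_p)u)-f(t_p,y_p)}{t-t_p}\Big).
\]
It is a local diffeomorphism near $z_0$ because $f_{tt}\neq0$, and it straightens the paths. So the residues are flat.

Under $\Phi_{x_0}$ the lines $x_{12}x_{23}$ and $x_1x_3$ meet in a point $x_{13}$ near $x_1$, which equals $x_1$ exactly when $x_{23}=x_2$. Together with the point $x_{123}$ described above this is a closing rule. By Lemmas~\ref{lem:thales} and \ref{lem:steiner}, each chain relates the pencils at any two of its points projectively. By Steiner's construction it is an arc of a conic.

Choose $p\in C_0\setminus\{z_0\}$. Take affine coordinates $(x,z)\in\KK^n\times\KK$ in which the tangent hyperplane at $p$ is at infinity and $p$ is the infinite point of the $z$-axis. Near $z_0$ the hypersurface is a graph $z=N(x)$. Its sections by vertical planes near that of $C_0$ are conics touching the line at infinity at $p$, that is, parabolas. So $d^3N(v,v,v)=0$ for an open set of vectors $v$, and $N$ is a quadratic polynomial.
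\end{proof}

\section{Conclusions and discussion}

We have found the local three point curve geometries in which isothermic lattices are integrable. They are the circle geometries of unital Jordan algebras. The spaces of \cite{BDPP} come from the semisimple algebras. The quadrics of \cite{Dol} come from the algebras in which every element satisfies a quadratic equation, and only for these is the lattice a reduction of a three dimensional system of inscribed quadrilaterals. In particular, an incidence condition on merely smooth curves forces them to be rational in suitable coordinates.

The results have three limitations. They are local. They use hexahedra near a degenerate position, and we have not considered geometries in which hexahedra close only far from it. Finally, for $n=2$ our proof gives the equivalence of all five conditions of Theorem~\ref{th:main} only when the residues are flat, since Lemma~\ref{lem:flat} needs a third dimension. We do not know whether \eqref{T} alone suffices in the plane.

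\appendix

\section{Jordan algebras}\label{app:J}
In a commutative algebra let $L(x)$ be multiplication by $x$, and put
\[
P(x)=2L(x)^2-L(x^2),\qquad P(x,x')=P(x+x')-P(x)-P(x').
\]
The algebra is a Jordan algebra if $L(x)$ and $L(x^2)$ commute for all $x$. We use the following standard facts on unital Jordan algebras \cite{FK,McC}.

The subalgebra generated by $e$ and $x$ is associative. An element $x$ is invertible exactly when $P(x)$ is, and then $x^{-1}=P(x)^{-1}x$. If $x$ and $u$ are invertible, so is $P(x)u$. The differential of inversion at $x$ is $-P(x)^{-1}$.

If $a$, $b$ and $a-b$ are invertible, then so is $a^{-1}-b^{-1}$, and Hua's identity can be written as
\begin{equation}\label{eq:hua}
(a^{-1}-b^{-1})^{-1}=-b-P(b)(a-b)^{-1}.
\end{equation}

For invertible $u$ the product with squares $P(x)u$ is again a Jordan product, called the isotope by $u$. Its quadratic representation is $P(x)P(u)$.

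\section{Auxiliary calculations}

\begin{Lem}\label{lem:id}
In a commutative algebra let $S$ be the vector field $x^2$. Then $[S,[S,w]]=2P(x)w$ for each constant field $w$. If $[S,P(x)w]=0$ for all $w$, then the algebra is a Jordan algebra.
\end{Lem}
\begin{proof}
We have $[S,w]=-2xw$ and $[S,-2xw]=-2x^2w+4x(xw)$, which is the first statement. Write $L_k=L(x^k)$ and $L=L_1$. The derivative of $P(x)w$ in the direction $v$ is $2v(xw)+2x(vw)-2(xv)w$. So $[S,P(x)w]=0$ for all $w$ means
\begin{equation}\label{eq:L3}
L_3=L_2L+2LL_2-2L^3 .
\end{equation}
Applied to $x$ this gives $x^3x=x^2x^2$. Differentiating the last identity yields $L_3+LL_2+2L^3=4L_2L$. Substituting \eqref{eq:L3} we obtain $3LL_2=3L_2L$.
\end{proof}

\begin{Lem}\label{lem:rank}
Let $J$ be a unital Jordan algebra with $e\wedge x\wedge x^2=0$ for all $x$. Then $x^2=T(x)x-N(x)e$ for a linear form $T$ with $T(e)=2$ and a quadratic form $N$ with $N(e)=1$. The linear map $\bar x=T(x)e-x$ is an involution, and $x^{-1}=\bar x/N(x)$ when $N(x)\neq0$.
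\end{Lem}
\begin{proof}
Write $J=\KK e\oplus V$. For $v\in V$ the $V$-component of $v^2$ is a quadratic polynomial map proportional to $v$. By divisibility it equals $T(v)v$ with $T$ linear, so $v^2=T(v)v-N(v)e$. For $x=ce+v$ put $T(x)=2c+T(v)$ and $N(x)=c^2+cT(v)+N(v)$. The first formula follows by expansion. It gives $x\bar x=N(x)e$ in the associative subalgebra generated by $e$ and $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} V.~E. Adler, A.~I. Bobenko and Yu.~B. Suris, \emph{Classification of integrable equations on quad-graphs. The consistency approach}, Comm. Math. Phys. \textbf{233} (2003), 513--543.

\bibitem{Ber} W. Bertram, \emph{Generalized projective geometries: general theory and equivalence with Jordan structures}, Adv. Geom. \textbf{2} (2002), 329--369.

\bibitem{BH} A. Blunck and A. Herzer, \emph{Kettengeometrien. Eine Einf\"uhrung}, Shaker, Aachen, 2005.

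\bibitem{BP} A.~I. Bobenko and U. Pinkall, \emph{Discrete isothermic surfaces}, J. Reine Angew. Math. \textbf{475} (1996), 187--208.

\bibitem{BS-nc} A.~I. Bobenko and Yu.~B. Suris, \emph{Integrable noncommutative equations on quad-graphs. The consistency approach}, Lett. Math. Phys. \textbf{61} (2002), 241--254.

\bibitem{BS-M} A.~I. Bobenko and Yu.~B. Suris, \emph{Isothermic surfaces in sphere geometries as Moutard nets}, Proc. R. Soc. A \textbf{463} (2007), 3171--3193.

\bibitem{BDPP} F.~E. Burstall, N.~M. Donaldson, F. Pedit and U. Pinkall, \emph{Isothermic submanifolds of symmetric $R$-spaces}, J. Reine Angew. Math. \textbf{660} (2011), 191--243.

\bibitem{q-red} A. Doliwa, \emph{Quadratic reductions of quadrilateral lattices}, J. Geom. Phys. \textbf{30} (1999), 169--186.

\bibitem{BQL} A. Doliwa, \emph{The B-quadrilateral lattice, its transformations and the algebro-geometric construction}, J. Geom. Phys. \textbf{57} (2007), 1171--1192.

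\bibitem{Dol} A. Doliwa, \emph{Generalized isothermic lattices}, J. Phys. A \textbf{40} (2007), 12539--12561; arXiv:nlin/0611018.

\bibitem{DK} A. Doliwa and J. Kosiorek, \emph{Quadrangular sets in projective line and in Moebius space, and geometric interpretation of the non-commutative discrete Schwarzian Kadomtsev--Petviashvili equation}, arXiv:1903.11952.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{GGNSZ} S. Guo, L. Guth, A. Nadjimzadah, M. Shen and R. Zhang, \emph{Curved Kakeya problems and the projective geometry of paths}, arXiv:2607.27629.

\bibitem{HHP} U. Hertrich-Jeromin, T. Hoffmann and U. Pinkall, \emph{A discrete version of the Darboux transform for isothermic surfaces}, in: Discrete Integrable Geometry and Physics, Clarendon Press, Oxford, 1999, 59--81.

\bibitem{Herzer} A. Herzer, \emph{Chain geometries}, in: Handbook of Incidence Geometry, Elsevier, 1995, 781--842.

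\bibitem{Koe} M. Koecher, \emph{Imbedding of Jordan algebras into Lie algebras. I}, Amer. J. Math. \textbf{89} (1967), 787--816.

\bibitem{KS} B.~G. Konopelchenko and W.~K. Schief, \emph{Menelaus' theorem, Clifford configurations and inversive geometry of the Schwarzian KP hierarchy}, J. Phys. A \textbf{35} (2002), 6125--6144.

\bibitem{Liu} Y. Liu, \emph{A characterization of irreducible Hermitian symmetric spaces of tube type by $\CC^*$-actions}, arXiv:2302.04472.

\bibitem{McC} K. McCrimmon, \emph{A Taste of Jordan Algebras}, Springer, 2004.

\bibitem{Med} A. Medvedev, \emph{On the geometry of conformal geodesics equations}, arXiv:1303.5189.

\bibitem{Tits} J. Tits, \emph{Une classe d'alg\`ebres de Lie en relation avec les alg\`ebres de Jordan}, Indag. Math. \textbf{24} (1962), 530--535.

\bibitem{WS} B.~L. van der Waerden and L.~J. Smid, \emph{Eine Axiomatik der Kreisgeometrie und der Laguerregeometrie}, Math. Ann. \textbf{110} (1935), 753--776.

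\end{thebibliography}

\end{document}
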